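\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\cost}{\operatorname{cost}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Computable copies of $\ell^p$ and the supremum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p \geq 1$ be a computable real. McNicholl proved that any two computable copies of $\ell^p$ are linearly isometric via a map computable from the halting set, and that this bound is sharp when $p \neq 2$. We give a short, self-contained proof of both statements, over the real and the complex numbers. It rests on one formula, valid for $p \neq 2$, that expresses the supremum norm of a vector as an infimum of quantities involving only the $\ell^p$ norm. An oracle computes an isometry from the standard copy onto a given copy exactly when it computes the supremum norm in that copy.
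\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Given an algorithm that evaluates the norm on a dense set of vectors of $\ell^p$, how much more information is needed to find the coordinate axes? More precisely, which oracles compute a surjective linear isometry between two computable copies of $\ell^p$? T. McNicholl answered this for every computable $p \geq 1$ \cite{McNicholl.2017}. The halting set always suffices, and when $p \neq 2$ there are two copies for which nothing less will do. When $p = 2$ no oracle is needed, as was known from the work of Pour-El and Richards \cite{PR.1989}. Our purpose is to give a much simpler proof of McNicholl's theorem.

The difficult half is the upper bound. Its proof in \cite{McNicholl.2017} constructs a \emph{disintegration}, a tree of vectors in which each vector splits into disjointly supported children. This tree is a limit of finite trees, and each finite tree is obtained by correcting approximately disjoint vectors to exactly disjoint ones. The tree is then partitioned into chains, and the basis vectors are extracted from the limits of the chains.

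We replace all of this by a formula for $\norm{f}_\infty$. Write $f$ as a finite sum in any way at all, take the largest $\ell^p$ norm of a summand, and add a penalty for the overlap between the summands. The infimum of the results is $\norm{f}_\infty$. Since the summands are arbitrary, nothing has to be made disjoint, and a plain search approximates $\norm{f}_\infty$ from above. The two norms of $f$ together determine its distance to the nearest unimodular multiple of a basis vector, so a basis can be found by successive approximation. The formula also yields the lower bound, with no appeal to the Banach--Lamperti classification of isometries. The penalty comes from McNicholl's sharpening of an inequality of J. Lamperti \cite{Lamperti.1958}. We reprove this inequality in a few lines, using convexity in place of the two-variable minimization in \cite{McNicholl.2017}.

In the language of computable structure theory, the result is that $\ell^p$ is $\Delta^0_2$-categorical, and that it is computably categorical only for $p = 2$. The second assertion answered a question of A. Melnikov \cite{Melnikov.2013}. All of our arguments treat real and complex scalars at once.

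Section \ref{sec:background} fixes terminology and states the two main theorems. Section \ref{sec:overview} reduces the upper bound to three statements about the supremum norm. The analysis is done in Section \ref{sec:classical}, and the algorithms and the lower bound are in Section \ref{sec:computable}. Section \ref{sec:additional} recovers two further known results by the same method, and Section \ref{sec:conclusion} sums up.

\section{Background and preliminaries}\label{sec:background}

\subsection{Background and preliminaries from functional analysis}

The scalar field is $\R$ or $\C$, and $1 \leq p < \infty$. The \emph{rational scalars} are the elements of $\Q$ or $\Q(i)$ respectively. For $f \in \ell^p$ we write
\[
\norm{f}_p = \Big(\sum_{n} |f(n)|^p\Big)^{1/p}, \qquad \norm{f}_\infty = \max_n |f(n)| \leq \norm{f}_p.
\]
Distances and isometries always refer to $\norm{\cdot}_p$. Let $E = (e_0, e_1, \ldots)$ be the standard basis, and let
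\[
A = \{\lambda e_n\ :\ n \in \N,\ |\lambda| = 1\}
\]
be the set of \emph{unit atoms}. Unit atoms with different supports are at distance $2^{1/p} > 1$ from each other. In particular, $A$ is closed.

\subsection{Background and preliminaries from computable analysis}\label{subsec:ca}

We use the framework of \cite{McNicholl.2017, PR.1989}. Let $F = (f_0, f_1, \ldots)$ be a sequence with dense linear span in a Banach space $\mathcal{B}$. A \emph{rational vector of $F$} is a finite linear combination of the $f_j$ with rational coefficients; it is given to an algorithm by listing the coefficients. If an algorithm approximates the norm of any rational vector to any requested precision, then $F$ is an \emph{effective generating set} and $(\mathcal{B}, F)$ is a \emph{computable Banach space}. When $p$ is computable, $(\ell^p, E)$ is the standard example, and it is the one meant when no generating set is named.

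An oracle $X$ \emph{computes a sequence $(g_n)$ with respect to $F$} if from $n$ and $k$ it computes a rational vector of $F$ within $2^{-k}$ of $g_n$. It \emph{computes a linear isometry $T$ with respect to $(F, G)$} if it computes the sequence $(Tf_j)$ with respect to $G$. This is equivalent to the definition in \cite{McNicholl.2017}, which asks for an algorithm that sends rational balls to rational balls enclosing their images, with arbitrarily small outputs near each point. Indeed, such an algorithm approximates $Tf_j$ when run on the balls that contain $f_j$. Conversely, one can answer the ball $B(v; r)$ with $B(w; 2r)$, where $w$ is a rational vector within $r$ of $Tv$.

The surjective linear isometries computed by $X$ are closed under composition. They are also closed under inverses: to approximate $T^{-1}v$, search for a rational vector $u$ with $\norm{Tu - v} < 2^{-k}$.

Here are the two theorems of \cite{McNicholl.2017} that we prove.

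\begin{theorem}\label{thm:upper}
Let $p \geq 1$ be computable, and let $\mathcal{B}_0$ and $\mathcal{B}_1$ be computable Banach spaces, each linearly isometric to $\ell^p$. Then some linear isometry of $\mathcal{B}_0$ onto $\mathcal{B}_1$ is computable from the halting set. If $p = 2$, then some such isometry is computable.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $p \geq 1$ be computable with $p \neq 2$, and let $C$ be a c.e.\ set. There is a computable Banach space $\mathcal{B}$ such that the oracles that compute a linear isometry of $\ell^p$ onto $\mathcal{B}$ are exactly those that compute $C$.
\end{theorem}

Taking $C$ to be the halting set shows that Theorem \ref{thm:upper} is sharp.

Some related work should be mentioned. Pour-El and Richards showed that $\ell^1$ is not computably categorical \cite{PR.1989}. Theorem \ref{thm:lower} first appeared in \cite{McNicholl.2015}, and McNicholl and Stull gave a second proof in \cite{MS.2019}. Disintegrations have remained the main tool for upper bounds \cite{BM, BMM, CMS.2019, FM, MS.2019}. They apply to all separable $L^p$ spaces, which are not our concern here, and we know of no earlier proof of Theorem \ref{thm:upper} that avoids them. Outside computability theory, C\'uth, Dole\v{z}al, Doucha, and Kurka use Clarkson's inequality to bound the Borel complexity of the isometry class of $\ell^p$ \cite{CDDK}. Detecting atoms by trying to split a vector is an old idea from measure theory. For Banach lattices, where the order is part of the given structure, see Berenstein, Gannon, and Song \cite{BGS} on the definability of the set of atoms, and Niwi\'nski \cite{Niwinski} on counting atoms. To our knowledge, the formula of Theorem \ref{thm:formula} and its use here are new.

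\section{Overview}\label{sec:overview}

We begin with the same reduction as in \cite{McNicholl.2017}. Let $(\mathcal{B}, G)$ be a computable Banach space, and let $U$ be any linear isometry of $\mathcal{B}$ onto $\ell^p$. Then $F = U[G]$ is an effective generating set for $\ell^p$, and $U$ is computable with respect to $(G, F)$. As we can invert and compose isometries, it is enough to study linear isometries of $\ell^p$ onto itself with respect to $(E, F)$, where $F$ is an arbitrary effective generating set.

The case $p = 2$ is the Gram--Schmidt process, which we recall in Subsection \ref{subsec:hilbert}. For the other exponents we use the following two quantities.

\begin{definition}\label{def:cost}
Let $p \neq 2$, and set $c_p = 2\,|2^{p/2} - 2| > 0$. The \emph{overlap} of $f, g \in \ell^p$ is
\[
\delta(f,g) = c_p^{-1/p}\, \Big| \norm{f+g}_p^p + \norm{f-g}_p^p - 2\norm{f}_p^p - 2\norm{g}_p^p \Big|^{1/p}.
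\]
The \emph{cost} of $g_0, \ldots, g_m \in \ell^p$ is
\[
\cost(g_0, \ldots, g_m) = \max_j \norm{g_j}_p + \sum_{j < k} \delta(g_j, g_k).
\]
\end{definition}

Both are continuous and are preserved by linear isometries. When $p$ is computable, both can be computed from approximations of their arguments with respect to any effective generating set. In Section \ref{sec:classical} we prove the formula on which everything depends.

\begin{theorem}\label{thm:formula}
If $p \neq 2$, then for every $f \in \ell^p$,
\[
\norm{f}_\infty = \inf \{ \cost(g_0, \ldots, g_m)\ :\ m \in \N,\ g_0 + \cdots + g_m = f \}.
\]
\end{theorem}

Say that an oracle \emph{computes the supremum norm with respect to $F$} if, given a rational vector $v$ of $F$, it approximates $\norm{v}_\infty$ to any requested precision. In the next two theorems, which are proved in Section \ref{sec:computable}, $p \neq 2$ is computable and $F$ is an effective generating set for $\ell^p$.

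\begin{theorem}\label{thm:ce}
The set of pairs $(v, q)$ such that $v$ is a rational vector of $F$, $q \in \Q$, and $\norm{v}_\infty < q$ is c.e.
\end{theorem}

\begin{theorem}\label{thm:criterion}
An oracle computes a linear isometry of $\ell^p$ onto itself with respect to $(E, F)$ if and only if it computes the supremum norm with respect to $F$.
\end{theorem}

Theorem \ref{thm:upper} for $p \neq 2$ follows at once. The halting set decides the set in Theorem \ref{thm:ce}, so it computes the supremum norm with respect to $F$. By Theorem \ref{thm:criterion}, it computes the required isometry.

\section{Classical world}\label{sec:classical}

\subsection{The formula for the supremum norm}

The inequality in the first lemma is McNicholl's \cite{McNicholl.2017}. The first step of our proof is the classical convexity argument for the inequalities of Clarkson and Lamperti \cite{Clarkson.1936, Lamperti.1958}.

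\begin{lemma}\label{lm:overlap}
Let $p \neq 2$ and $f, g \in \ell^p$. Then $\min\{|f(n)|, |g(n)|\} \leq \delta(f,g)$ for every $n$. If $f$ and $g$ have disjoint supports, then $\delta(f,g) = 0$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the sign of $p - 2$, so that $h(t) = \varepsilon t^{p/2}$ is convex on $[0, \infty)$. Given scalars $z$ and $w$, let $s \geq t$ be the numbers $|z|^2$ and $|w|^2$ in decreasing order. The average of $|z+w|^2$ and $|z-w|^2$ is $s + t$. Moreover, $h(s+t) - h(s) \geq h(2t) - h(t)$ by convexity. Hence
\begin{align*}
\varepsilon\big(|z+w|^p + |z-w|^p - 2|z|^p - 2|w|^p\big)
&\geq 2\big(h(s+t) - h(s) - h(t)\big)\\
&\geq 2\big(h(2t) - 2h(t)\big) = c_p \min\{|z|, |w|\}^p.
\end{align*}
Summing over the coordinates gives $\delta(f,g)^p \geq \sum_n \min\{|f(n)|, |g(n)|\}^p$. For the last assertion, disjoint supports give $\norm{f \pm g}_p^p = \norm{f}_p^p + \norm{g}_p^p$.
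\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Suppose $f = g_0 + \cdots + g_m$. Fix $n$, and choose $j$ so that $|g_j(n)|$ is largest. By Lemma \ref{lm:overlap}, $|g_k(n)| \leq \delta(g_j, g_k)$ for all $k \neq j$. Since $\delta$ is symmetric,
\[
|f(n)| \leq \norm{g_j}_p + \sum_{k \neq j} \delta(g_j, g_k) \leq \cost(g_0, \ldots, g_m).
\]
So $\norm{f}_\infty$ is at most the infimum.

For the reverse inequality, let $g_j = f(j)e_j$ for $j < m$, and let $g_m = f - \sum_{j<m} g_j$. All overlaps vanish, so the cost is at most $\max\{\norm{f}_\infty, \norm{g_m}_p\}$. The norm of the tail $g_m$ tends to $0$ as $m \to \infty$.
\end{proof}

\subsection{The distance to the nearest unit atom}

\begin{lemma}\label{lm:distance}
For every $f \in \ell^p$,
\[
d(f, A)^p = \norm{f}_p^p - \norm{f}_\infty^p + \big|\norm{f}_\infty - 1\big|^p.
\]
\end{lemma}

\begin{proof}
If $t = |f(n)|$, then the minimum of $\norm{f - \lambda e_n}_p^p$ over $|\lambda| = 1$ is $\norm{f}_p^p - (t^p - |t-1|^p)$. Since $|\cdot|^p$ is convex, $t^p - |t-1|^p$ is nondecreasing for $t \geq 0$. So the best $n$ is one with $|f(n)| = \norm{f}_\infty$.
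\end{proof}

\section{Computable world}\label{sec:computable}

\subsection{Proof of Theorem \ref{thm:ce}}

By Theorem \ref{thm:formula}, $\norm{v}_\infty < q$ if and only if there are $m$ and $g_1, \ldots, g_m$ with
\[
\cost(v - g_1 - \cdots - g_m,\ g_1, \ldots, g_m) < q.
\]
By continuity, we may take $g_1, \ldots, g_m$ to be rational vectors of $F$. The left side is then a real that is computable uniformly in the data, so the condition is c.e. \qed

\subsection{Proof of Theorem \ref{thm:criterion}}

Suppose $X$ computes a surjective linear isometry $T$ with respect to $(E, F)$. Since $T$ and $T^{-1}$ preserve sums and costs, $T$ preserves the supremum norm by Theorem \ref{thm:formula}. Given $k$ and a rational vector $v$ of $F$, use $X$ to find a rational vector $u$ of $E$ with $\norm{Tu - v}_p < 2^{-k}$. Then $\norm{u}_\infty = \norm{Tu}_\infty$ is within $2^{-k}$ of $\norm{v}_\infty$, and it can be read off from the coefficients of $u$.

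Conversely, suppose $X$ computes the supremum norm with respect to $F$. By Lemma \ref{lm:distance}, $X$ computes $d(v, A)$ for rational vectors $v$ of $F$. We find points of $A$ by the standard method of successive approximation (compare \cite{BP.2003}). Using $X$, enumerate all rational vectors $v_0$ with $d(v_0, A) < 1/4$. For each of them, and for $k = 0, 1, \ldots$ in turn, search for a rational vector $v_{k+1}$ such that
\[
\norm{v_{k+1} - v_k}_p < 2^{-k-2} \qquad\text{and}\qquad d(v_{k+1}, A) < 2^{-k-3}.
\]
The search succeeds, because $v_k$ is at distance less than $2^{-k-2}$ from some unit atom, and any rational vector close enough to that atom will do. The $v_k$ converge to a unit atom $a$, and $\norm{a - v_k}_p < 2^{-k-1}$ for all $k$.

Thus $X$ computes, with respect to $F$, a sequence $a_0, a_1, \ldots$ of unit atoms, one for each starting vector $v_0$. For every $n$, some starting vector is within $1/4$ of $e_n$. The resulting atom is within $3/4$ of $e_n$, so it is a multiple of $e_n$.

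By Lemma \ref{lm:overlap}, $\delta(a_i, a_j) \geq 1$ if $a_i$ and $a_j$ have the same support, and $\delta(a_i, a_j) = 0$ otherwise. So $X$ can decide which case holds, and can delete each atom whose support has occurred earlier. What remains is a sequence $(\lambda_n e_{\pi(n)})$, where $|\lambda_n| = 1$ and $\pi$ is a permutation of $\N$. The assignment $e_n \mapsto \lambda_n e_{\pi(n)}$ defines a surjective linear isometry, and $X$ computes it with respect to $(E, F)$. \qed

\subsection{Proof of Theorem \ref{thm:upper} when $p = 2$}\label{subsec:hilbert}

This case is well known \cite{PR.1989}. By polarization, the inner product is computable with respect to $F = (f_0, f_1, \ldots)$. Build an orthonormal list by going through all pairs $(j,k) \in \N^2$. At the pair $(j,k)$, subtract from $f_j$ its orthogonal projection onto the span of the current list, and call the result $r$. Approximate $\norm{r}_2$ until one of the inequalities $\norm{r}_2 > 0$ and $\norm{r}_2 < 2^{-k}$ is verified. In the first case append $r/\norm{r}_2$ to the list, and in the second do nothing. Every $f_j$ lies in the closed span of the resulting list $g_0, g_1, \ldots$, which is therefore an orthonormal basis. So $e_n \mapsto g_n$ defines a surjective linear isometry that is computable with respect to $(E, F)$. \qed

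\subsection{Proof of Theorem \ref{thm:lower}}

We use McNicholl's generating set \cite{McNicholl.2015, McNicholl.2017}, with the weights adjusted so that one coordinate dominates. Enumerate $C$ without repetitions in stages $s = 1, 2, \ldots$, with at most one number at each stage. Let $\gamma_s = 4^{-k-1}$ if $k$ appears at stage $s$, and let $\gamma_s = 0$ if no number appears. Put
\[
\gamma = \sum_{s \geq 1} \gamma_s = \sum_{k \in C} 4^{-k-1} \leq \tfrac13, \qquad
f = (1 - \gamma)^{1/p} e_0 + \sum_{s \geq 1} \gamma_s^{1/p} e_s.
\]
Since $\gamma < 1$, the sequence $F = (f, e_1, e_2, \ldots)$ has dense linear span. For a rational vector $v = \alpha_0 f + \sum_{s=1}^m \alpha_s e_s$ we have
\begin{align}
\norm{v}_p^p &= |\alpha_0|^p \Big(1 - \sum_{s=1}^m \gamma_s\Big) + \sum_{s=1}^m \big|\alpha_0 \gamma_s^{1/p} + \alpha_s\big|^p, \label{eq:pnorm}\\
\norm{v}_\infty &= \max\Big\{ |\alpha_0| (1 - \gamma)^{1/p},\ \max_{1 \leq s \leq m} \big|\alpha_0 \gamma_s^{1/p} + \alpha_s\big| \Big\}. \label{eq:supnorm}
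\end{align}
In \eqref{eq:supnorm} the coordinates beyond $m$ can be ignored because $\gamma_s \leq 1 - \gamma$.

By \eqref{eq:pnorm}, $F$ is an effective generating set. By \eqref{eq:supnorm}, an oracle that computes $\gamma$ computes the supremum norm with respect to $F$. The converse holds because $\norm{f}_\infty^p = 1 - \gamma$. Finally, computing $\gamma$ is equivalent to computing $C$. Indeed, $C$ computes the partial sums of $\sum_{k \in C} 4^{-k-1}$. In the other direction, $\gamma - \sum_{j \in C,\, j < k} 4^{-j-1}$ is at least $4^{-k-1}$ if $k \in C$ and at most $4^{-k-1}/3$ otherwise, so $\gamma$ decides $C$ recursively. By Theorem \ref{thm:criterion}, $\mathcal{B} = (\ell^p, F)$ is as required. \qed

\section{Additional results}\label{sec:additional}

Let $p \neq 2$ be computable. The first corollary is the main theorem of McNicholl and Stull \cite{MS.2019}, and the device of summing a sequence of reals into a single real is theirs.

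\begin{corollary}
For every effective generating set $F$ for $\ell^p$, there is a least Turing degree that computes a surjective linear isometry with respect to $(E, F)$, and this degree is c.e.
\end{corollary}

\begin{proof}
List the rational vectors of $F$ as $v_0, v_1, \ldots$. Set $r_i = 2^{-i}\norm{v_i}_\infty/(1 + \norm{v_i}_p)$ and $r = \sum_i r_i$. We have $0 \leq r_i \leq 2^{-i}$, and by Theorem \ref{thm:ce} the $r_i$ can be uniformly approximated from above. So $\{q \in \Q : r < q\}$ is c.e., and $r$ has c.e.\ degree. An oracle that computes the $r_i$ uniformly computes $r$. Conversely, an oracle that computes $r$ can also approximate $r_i = r - \sum_{j \neq i} r_j$ from below, and so computes the $r_i$ uniformly. By Theorem \ref{thm:criterion}, the degree of $r$ is the required one.
\end{proof}

The second corollary is from \cite{McNicholl.2017}. For $n \geq 2$ it provides a computably categorical Banach space whose norm does not come from an inner product.

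\begin{corollary}
The $n$-dimensional space $\ell^p_n$ is computably categorical.
\end{corollary}

\begin{proof}
The proofs of Theorems \ref{thm:formula} and \ref{thm:criterion} apply to $\ell^p_n$ as well. So it suffices to compute the supremum norm with respect to any effective generating set $F$. Fix a basis consisting of elements of $F$, and an integer $M$ such that the coordinates of each vector $g$ in this basis have modulus at most $M\norm{g}_p$. Given a rational vector $v$, compute an integer $R > M\norm{v}_p$. The infimum in Theorem \ref{thm:formula} is attained by the $n$ summands $v(j)e_j$, each of norm at most $\norm{v}_p$. Hence $\norm{v}_\infty$ is the minimum of $\cost(v - g_1 - \cdots - g_{n-1}, g_1, \ldots, g_{n-1})$ as the real and imaginary parts of the coordinates of the $g_j$ range over $[-R, R]$. The minimum of a computable function on a rational box is computable, uniformly in the function and the box \cite[Chapter 0]{PR.1989}.
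\end{proof}

\section{Conclusion}\label{sec:conclusion}

When $p \neq 2$, the supremum norm is exactly the information that separates a computable copy of $\ell^p$ from the standard one. It is an infimum of computable quantities, which gives the upper bound. Its value at a single vector can code any c.e.\ set, which gives the lower bound.

\end{document}
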